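\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\lambda^{\circ}}
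\newcommand{\gc}{\gamma^{\circ}}
\newcommand{\gd}{\gamma^{\dagger}}
\newcommand{\BQ}{\mathrm{BES}Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The two exponents of Brownian entropic repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition a Brownian motion to keep its local time below 1 until $(W_t,t)$ leaves a large dilate of an open set $U$. Mottram made three conjectures about the resulting limits: on their existence, on their possible speeds, and on the universality of the exponent $\kappa=3$ which governs the probability that a local time is close to 1. We describe the limits for every $U$, with no regularity assumption. The possible speeds are exactly the numbers $v$ with $|v|>\gc\approx2.97$. A limit with positive speed has $\kappa=3$, except possibly when the speed equals $\gd=4.875\ldots$, and at that speed universality fails. Indeed, if the cheapest exit from $U$ has slope in $(0,\gc]$, then the limiting process runs in the opposite direction, at speed $\gd$, and has $\kappa=4$. No other exponent occurs.
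\end{abstract}

\section{Introduction}

Let $(W_t)_{t\geq0}$ be a Brownian motion, with law $\WW$ on $\Omega=C([0,\infty),\RR)$ and local times $L_x(t)$, and require that $L_x(t)\leq1$ at all levels and all times. A path which obeys this rule must find new territory at an average rate of at least 1. Local times are rough, however, and the least costly way to keep them below 1 is to keep them well below 1. This effect, known as \emph{entropic repulsion}, drives the path faster than the rule demands.

The requirement has probability zero, so one imposes it up to a large stopping time and takes a limit. Benjamini and Berestycki \cite[Theorem 2]{BB} used the hitting time of a distant level. Their limit has speed $\gamma^*=3/(1-2j_0^{-2})=4.586\ldots$, where $j_0$ is the first zero of the Bessel function $\mathcal J_0$. Mottram \cite[Theorems 1.1 and 1.3]{M} used a large deterministic time, and found a smaller speed $\gamma^\bullet\approx3.51$. He also showed that for both limits $\{L_x(\infty)>1-\eps\}$ has probability of order $\eps^3$ when $x$ is large.

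These are two instances of a framework proposed in \cite[Section 6]{M}. Put $\HH=\RR\times[0,\infty)$ and $\zeta=\inf\{t:\sup_xL_x(t)>1\}$. For a closed set $F\subseteq\HH$ define
\[
\tau_F=\inf\{t\geq0:(W_t,t)\in F\},\qquad \EE(F)=\{\tau_F\leq\zeta\}.
\]
If $U\subseteq\HH$ is relatively open and contains the origin, let $\EE^U_a=\EE(a(\HH\setminus U))$. Conjectures 6.1--6.3 of \cite{M} make the following predictions about $\WW(\cdot\,|\,\EE_a^U)$ as $a\to\infty$.
\begin{itemize}
\item[(C1)] If there is a unique cheapest way to leave $U$, then it is a line $x=vt$, the measures converge, and the limit has speed $v$.
\item[(C2)] There is a threshold in $(1,\gamma^\bullet)$ such that every larger speed occurs for some $U$, and no smaller non-negative speed does.
\item[(C3)] Every limit whose speed is above the threshold has exponent 3.
\end{itemize}

To describe the limits we need an eigenvalue problem. For $\lambda\in\RR$ let
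\begin{equation}\label{eq:rho}
\rho(\lambda)=\min\Big\{\int_0^1\big(2b\,\phi'(b)^2-\lambda b\,\phi(b)^2\big)\,\dd b\;:\;\int_0^1\phi^2=1,\ \phi(1)=0\Big\},
\end{equation}
and let $\phi_\lambda$ be the positive minimiser. The function $\alpha=-\rho'$ takes values in $(0,1)$, is strictly increasing, and vanishes at $-\infty$. Set
\[
\lc=2\pi^2,\qquad \gc=\frac1{\alpha(\lc)}\approx2.97,\qquad \gd=4\int_0^1\frac{\sin^2\pi b}{b}\,\dd b=4.875\ldots .
\]
For $v>\gc$ define $\lambda_v<\lc$ by $\alpha(\lambda_v)=1/v$, and for $0\leq v\leq\gc$ put $\lambda_v=\lc$. Finally, define probability measures on $[0,1]$ by
\[
\nu_v(\dd u)=\phi_{\lambda_v}(u)^2\,\dd u\quad(v>\gc),\qquad \nu^\dagger(\dd u)=\frac4{\gd}\Big(\int_u^1\frac{\sin^2\pi b}{b^2}\,\dd b\Big)\dd u .
\]
In Definition \ref{def:Q} we give a formula for probability measures $\QQ_v$ on $\Omega$, $v\neq0$, where $\QQ_{-v}$ is the mirror image of $\QQ_v$. They have the following properties.

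\begin{theorem}\label{thm:laws}
\begin{enumerate}
\item Let $v>\gc$. Then $W_t/t\to v$ $\QQ_v$-almost surely. The law of $L_x(\infty)$ converges in total variation to $\nu_v$ as $x\to\infty$, and $\nu_v((1-\eps,1])\sim\frac13\phi_{\lambda_v}'(1)^2\eps^3$ as $\eps\to0$, where $\phi'_{\lambda_v}(1)\neq0$.
\item Let $0<v\leq\gc$. Then $\QQ_v$ does not depend on $v$, and $W_t/t\to-\gd$ $\QQ_v$-almost surely. The law of $L_{-x}(\infty)$ converges in total variation to $\nu^\dagger$ as $x\to\infty$, and $\nu^\dagger((1-\eps,1])\sim\frac{\pi^2}{3\gd}\eps^4$.
\end{enumerate}
\end{theorem}

Call a finite measure $\Sm$ on $\Omega$ \emph{returning} if $W_t/t$ converges $\Sm$-almost everywhere to $\gd$ or $-\gd$ and if, for each choice of sign,
\[
\Sm\big(L_{\pm x}(\infty)\in\cdot\,,\ W_t\to\pm\infty\big)\longrightarrow\Sm(W_t\to\pm\infty)\,\nu^\dagger
\]
in total variation as $x\to\infty$. Our main theorem applies to arbitrary closed sets. They need not be dilates of one another, and they may be very thin.

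\begin{theorem}\label{thm:main}
Let $F_n\subseteq\HH$ be closed sets with $\WW(\EE(F_n))>0$. Write $\PP_n=\WW(\cdot\,|\,\EE(F_n))$, $\tau_n=\tau_{F_n}$ and $V_n=W_{\tau_n}/\tau_n$. Suppose that, under $\PP_n$, $\tau_n\to\infty$ in probability and $V_n$ converges in law to a probability measure $\vartheta$ on $\RR$. Then $(\PP_n)$ is tight, and each of its weak limit points has the form
\begin{equation}\label{eq:mixture}
\int_{|v|>\gc}\QQ_v\,\vartheta(\dd v)+\Sm,\qquad\text{with $\Sm$ returning.}
\end{equation}
If $\vartheta(\{0\})=0$, then $\PP_n\to\int\QQ_v\,\vartheta(\dd v)$ in total variation on every bounded time interval.
\end{theorem}

For dilates, $\vartheta$ is located by the cost function
\[
\Lambda(x,t)=\sup_{\lambda\leq\lc}\big(\lambda t+\rho(\lambda)|x|\big).
\]
Parts of $F$ which Brownian motion cannot hit, such as isolated points, must first be discarded. Let $F^{\mathrm e}$ be the closed set obtained from $F$ by deleting each point which has a neighbourhood $O$ such that, for every $a>0$, $(W_t,t)$ almost surely avoids $a(F\cap O)$. For example, $F^{\mathrm e}=F$ if $F$ is the closure of its interior.

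\begin{theorem}\label{thm:dilates}
Let $U\subseteq\HH$ be any relatively open set containing the origin, with $\WW(\EE^U_a)>0$ for some $a$. Put $F=\HH\setminus U$.
\begin{enumerate}
\item $\lim_{a\to\infty}a^{-1}\log\WW(\EE_a^U)=-\min_{F^{\mathrm e}}\Lambda$.
\item If the minimum is attained at a single point $(x,t)$, and $x\neq0$, then $\WW(\cdot\,|\,\EE_a^U)\to\QQ_{x/t}$ in total variation on every bounded time interval.
\item In all cases, every sequence $a_n\to\infty$ has a subsequence along which $\WW(\cdot\,|\,\EE_a^U)$ converges weakly. Every such limit has the form \eqref{eq:mixture}, with $\vartheta$ carried by the slopes $x/t$ of the minimisers.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider all weak limit points $\QQ$ of $\WW(\cdot\,|\,\EE_a^U)$, for all $U$. Say that $\QQ$ has speed $v$ if $W_t/t\to v$ in $\QQ$-probability.
\begin{enumerate}
\item The speeds which occur are exactly the $v$ with $|v|>\gc$. Each occurs for a set $U$ whose conditioned measures converge.
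\item If $\QQ(W_t\to+\infty)>0$, then $\lim_{x\to\infty}\QQ(L_x(\infty)>1-\eps)\sim C\eps^\kappa$ with $C>0$ and $\kappa\in\{3,4\}$.
\item If $\QQ$ has speed $v>0$ and $v\neq\gd$, then $\QQ=\QQ_v$ and $\kappa=3$. For $v=\gd$ both exponents occur, for sets $U$ whose conditioned measures converge.
\end{enumerate}
\end{corollary}

Thus (C2) is true, and (C3) is true at every speed except $\gd$, where it is false. The cost of a general path is not defined precisely in \cite{M}, and we read the hypothesis of (C1) as uniqueness of the minimiser of $\Lambda$ on $F^{\mathrm e}$. Then (C1) is true for $|v|>\gc$. For $0<|v|\leq\gc$ the measures converge, but the speed is not $v$. For $v=0$ they need not converge (Section \ref{sec:zero}).

\begin{remark}
Here is the picture behind the exponent 4. A path which must arrive somewhere slowly has time to spare, and it spends part of this time on a long detour in the wrong direction. The limit sees only the outward leg of the detour. The outward leg has to leave room for the return leg, so its local time is close to 1 only if the total is close to 1 \emph{and} the share of the return leg is small. The second condition costs one more power of $\eps$.
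\end{remark}

\subsection{Relation to earlier work}

The choices $F=[1,\infty)\times[0,\infty)$ and $F=[0,\infty)\times\{1\}$ in Theorem \ref{thm:dilates} give the limits of \cite{BB} and \cite{M}. They correspond to $\lambda_v=0$ and to the zero $\lambda_v=2j_0^2$ of $\rho$, which is the small deviation constant of Cs\'aki and F\"oldes \cite{CF}. In particular
\[
\gamma^\bullet=\frac{2}{\mathcal J_1(j_0)^{2}}\int_0^1\mathcal J_0(j_0b)^2\,\dd b,\qquad 1<\gc<\gamma^\bullet<\gamma^*<\gd .
\]
The threshold suggested in \cite{M} is the least root, about $1.98$, of $vJ(1/v)=2\pi^2$, where $J(\alpha(\lambda))=\rho(\lambda)+\lambda\alpha(\lambda)$. This is strictly smaller than $\gc$, since $\gc J(1/\gc)=2\pi^2+\gc\rho(\lc)<2\pi^2$.

The shape of $\Lambda$, with its linear piece caused by overshoots, is the one found by van der Hofstad, den Hollander and K\"onig \cite{HHK} for the Edwards model. Our use of the family \eqref{eq:rho} follows their work. Najnudel \cite{N} constructed the limiting path measure for that model. Lemma \ref{lem:llt} below is proved by the classical spectral method; Schmidt \cite{S} has recently used a local limit theorem of this kind to condition Brownian motion on an additive functional. Lemma \ref{lem:jacobi} is the skew product of Warren and Yor \cite{WY}. The law with density proportional to $\sin^2(\pi b)/b$ already appears in \cite[Lemma 3.2]{M}.

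\subsection{Outline of the paper}

Section \ref{sec:prelim} collects standard tools. In Section \ref{sec:calc} we define the limiting measures and prove three asymptotic lemmas. Theorems \ref{thm:laws}, \ref{thm:main} and \ref{thm:dilates} are proved in Sections \ref{sec:laws}, \ref{sec:main} and \ref{sec:dilates}. The geometry of $F_n$ is dealt with by observing that $\zeta$ comes soon after $\tau_n$, so that $\EE(F_n)$ is essentially a property of the last stretch of the path before $\zeta$. Section \ref{sec:zero} discusses exits of slope zero.

\section{Preliminaries}\label{sec:prelim}

We write $(\FF_t)$ for the canonical filtration, $H_x$ for the hitting time of $x$, and $\sigma_r=H_r\wedge H_{-r}$. The integral of $X$ over $A$ under a measure $\QQ$ is $\QQ[X;A]$. Before time $\zeta$, the time spent in an interval is at most its length. In particular $\sigma_r\leq2r$ on $\{\sigma_r\leq\zeta\}$.

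\subsection{The Ray--Knight Theorems}

A $\BQ^d$ process is a diffusion on $[0,\infty)$ with generator $2b\,\partial_b^2+d\,\partial_b$. For Brownian motion started at $x_0$ let $T^x_b=\inf\{t:L_x(t)>b\}$. Following \cite{BY}, let $\MM^x_{x_0}$ be the integral over $b\in(0,\infty)$ of the law of the path stopped at $T_b^x$, and put $\MM^x=\MM^x_0$. Under these measures $T$ denotes the duration of the path, and $Y_y=L_y(T)$. The identity $\int\Phi(T_b^x)\,\dd b=\int\Phi(t)\,\dd L_x(t)$ gives the first two of the following facts. The third consists of the Ray--Knight Theorems \cite[Chapter XI]{RY} and the reversibility of $\BQ^2$ with respect to Lebesgue measure.
\begin{itemize}
\item[(M1)] $\int\MM^x\,\dd x$ is the integral over $t>0$ of the law of $W$ stopped at $t$.
\item[(M2)] If $\sigma$ is a stopping time then, on $\{\sigma<T\}$, $\MM^x$ is obtained by running $W$ until $\sigma$ and continuing according to $\MM^x_{W_\sigma}$.
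\item[(M3)] Under $\MM^x_{x_0}$, at any level between $x_0$ and $x$ the value of $Y$ is distributed according to Lebesgue measure. Given that value, the two sides are independent. Read outwards, each is $\BQ^2$ until it leaves the interval between $x_0$ and $x$, and $\BQ^0$ afterwards. The profile $L_\cdot(H_x)$, read from $x$ towards $x_0$, is $\BQ^2$ started at 0 as far as $x_0$, and $\BQ^0$ afterwards.
\end{itemize}
Since $L_\cdot(\sigma_r)$ vanishes outside $(-r,r)$, applying (M2) at $\sigma_r$ gives a further property.
\begin{itemize}
\item[(M4)] Let $x\geq r$ or $|x|<r$, and work under $\MM^x$ on $\{\sigma_r<T\}$. Given $\FF_{\sigma_r}$ and $Y|_{[-r,r]}$, the two outer parts of $Y$ evolve independently as in (M3). The joint law of the path up to $\sigma_r$ and $Y|_{[-r,r]}$ is the same for all $x\geq r$.
\end{itemize}

For a $\BQ^0$ process $Y$ started at $b\in[0,1]$, let $f_b$ be the law of $\int_0^\infty Y$ restricted to $\{\sup Y\leq1\}$. Its mass is $1-b$, and $f_0=\delta_0$. Time-changed by its integral, $Y$ is a Brownian motion with generator $2\partial_b^2$. So for $0<b<1$ the density of $f_b$ is $4\pi\sum_{n\geq1}n\sin(n\pi b)\ee^{-2\pi^2n^2u}$. Put $\tilde f_b(\dd u)=\ee^{\lc u}f_b(\dd u)$. Then, uniformly in $b$,
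\begin{equation}\label{eq:f}
\tilde f_b([0,1])\asymp1-b,\qquad \tilde f_b(\dd u)=4\pi\sin(\pi b)\big(1+O(\ee^{-u})\big)\,\dd u\quad\text{on }[1,\infty).
\end{equation}
For $\lambda\leq\lc$ let $w_\lambda(b)=k^{-1}\sin(k(1-b))$, where $k^2=\lambda/2$, with the obvious meaning if $\lambda\leq0$. It solves $2w''+\lambda w=0$ and $w(1)=0$. Hence
\begin{equation}\label{eq:mart0}
w_\lambda(Y_y)\,\ee^{\lambda\int_0^yY}\one\{Y\leq1\text{ on }[0,y]\}
\end{equation}
is a martingale for $\BQ^0$. If $\lambda<\lc$ then $\int\ee^{\lambda u}f_b(\dd u)=w_\lambda(b)/w_\lambda(0)\asymp1-b$. At the critical value, $w_{\lc}(b)=\pi^{-1}\sin\pi b$.

\subsection{Two ground state diffusions}\label{sec:ground}

For complex $z$, let $P^z_y(b,c)$ be the kernel of the semigroup on $L^2[0,1]$ obtained by killing $\BQ^2$ at 1 and weighting it by $\exp(z\int_0^yY)$. The generator is the radial part of $\frac12\Delta+z|\cdot|^2$ on the unit disc, with Dirichlet boundary conditions. For real $z=\lambda$ its top eigenvalue is $-\rho(\lambda)$, with eigenfunction $\phi_\lambda$. We use the following standard facts \cite{Da,K}, all locally uniform in $\lambda$.

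The eigenvalue is simple, so $\rho$ and $\phi$ extend analytically to $z$ near $\lambda$, with $\int\phi_z^2=1$. We have $\phi_\lambda'(1)\neq0$ and
\begin{equation}\label{eq:iu}
|P_1^{\lambda+i\xi}(b,c)|\leq P_1^\lambda(b,c)\leq C(1-b)(1-c),\quad\phi_\lambda(b)\asymp1-b,\quad|\phi_z(b)-\phi_\lambda(b)|\leq C|z-\lambda|(1-b).
\end{equation}
The last bound follows from the first and the identity $\phi_z=\ee^{\rho(z)}P_1^z\phi_z$. First order perturbation theory gives $\alpha(\lambda)=\int b\,\phi_\lambda^2\,\dd b$. Second order perturbation theory gives $\alpha'>0$, because $b\phi_\lambda$ is not a multiple of $\phi_\lambda$. Comparison with the harmonic oscillator, and a test function supported on $[0,|\lambda|^{-1/2}]$, give $\rho(\lambda)\asymp|\lambda|^{1/2}$ as $\lambda\to-\infty$. By concavity, $\alpha(\lambda)\to0$. The eigenfunctions $\mathcal J_0(j_0\sqrt b)$ and $\mathcal J_0(j_0b)$ show that $\rho(0)=j_0^2/2$ and $\rho(2j_0^2)=0$.

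For $\BQ^2$ the process
\begin{equation}\label{eq:mart2}
\phi_\lambda(Y_y)\,\ee^{\rho(\lambda)y+\lambda\int_0^yY}\one\{Y\leq1\text{ on }[0,y]\}
\end{equation}
is a martingale. The corresponding $h$-transform is a diffusion with invariant density $\phi_\lambda^2$ and stationary mean $\alpha(\lambda)$. By \eqref{eq:iu} and the spectral gap it converges exponentially fast in total variation, uniformly in the starting point.

The $h$-transform of $\BQ^0$ by \eqref{eq:mart0} with $\lambda=\lc$ has the same mixing property. Indeed, $\BQ^4$ is the transform of $\BQ^0$ by $h(b)=b$. So this process is the squared modulus of the ground state diffusion of $\frac12\Delta+\lc|\cdot|^2$ in the unit ball of $\RR^4$, whose ground state is $\sin(\pi b)/b$ at $b=|\cdot|^2$. Its invariant law is
\[
\mu^\circ(\dd b)=\frac4{\gd}\,\frac{\sin^2\pi b}{b}\,\dd b,\qquad\text{with mean }\frac2{\gd}.
\]

\subsection{The ratio of two square Bessel processes}

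\begin{lemma}\label{lem:jacobi}
Let $Y^1,Y^2$ be independent square Bessel processes, whose dimensions $d_1,d_2$ are deterministic step functions of the parameter. Put $Y=Y^1+Y^2$ and $R=Y^1/Y$, and assume $Y_0>0$. Conditionally on the whole process $Y$, and up to its first zero, $R$ is a diffusion with generator
\[
Y_y^{-1}\Big(2u(1-u)\,\partial_u^2+\big(d_1-(d_1+d_2)u\big)\partial_u\Big).
\]
\end{lemma}

\begin{proof}
Let $B^i$ drive $Y^i$. Put $\dd B=\sqrt R\,\dd B^1+\sqrt{1-R}\,\dd B^2$ and $\dd\beta=\sqrt{1-R}\,\dd B^1-\sqrt R\,\dd B^2$, with $R=1$ after the first zero of $Y$. These are orthogonal, hence independent, Brownian motions, and $Y$ is a strong solution driven by $B$. By It\^o's formula,
$\dd R=2\sqrt{R(1-R)/Y}\,\dd\beta+(d_1-(d_1+d_2)R)Y^{-1}\dd y$.
\end{proof}

When $(d_1,d_2)=(2,0)$, $(0,2)$, $(2,2)$, $(0,0)$, the operator in brackets has the respective eigenfunctions
\begin{equation}\label{eq:eigen}
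1-u,\qquad u,\qquad u-\tfrac12,\qquad u(1-u),
\end{equation}
with eigenvalues $-2,-2,-4,-4$. So, if $Y\leq1$, their conditional expectations decay at least as fast as $\ee^{-2y}$. For $(2,2)$ it generates the Legendre diffusion. This is reversible for the uniform law, and converges to it in total variation, uniformly in the starting point.

\subsection{Hitting probabilities}

Let $\GG((x',t'),(x,t))$ be the Brownian transition density if $t'<t$, and 0 otherwise. Write $\GG\mu(z)=\int\GG(z,z')\,\mu(\dd z')$. Each compact $K\subseteq\RR^2$ carries a finite \emph{equilibrium measure} $e_K$ such that, for every $z$, $\GG e_K(z)$ is the probability that space-time Brownian motion from $z$ visits $K$ at a strictly later time; see \cite[Chapters 1.XVII and 2.IX]{Do} and \cite{Wa}.

For $t>0$, let $p(x,t)$ be $\GG(0,(x,t))$ times the probability that the Brownian bridge from $0$ to $(x,t)$ has occupation measure at most Lebesgue measure. Then $p(\cdot,t)$ is a density of $\WW(\zeta\geq t,\,W_t\in\dd x)$. The condition on the occupation measure is closed, so $p$ is upper semicontinuous. Consequently a continuous lower bound for $p$ which holds almost everywhere on an open set holds everywhere on it.

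\begin{lemma}\label{lem:hit}
If $K\subseteq\RR\times(0,\infty)$ is compact, and $\mu$ is a measure on $K$ with $\GG\mu\leq1$, then $\WW(\EE(K))\geq\int p\,\dd\mu$.
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of a compact neighbourhood of $K$. A bridge ending at $z\in K$ enters this neighbourhood strictly before its final time. Hence $p(z)\leq\WW[\GG((W_\tau,\tau),z);\tau\leq\zeta]$. Integrating gives $\int p\,\dd\mu\leq\WW(\tau\leq\zeta)$. As the neighbourhood shrinks to $K$ we have $\tau\uparrow\tau_K$.
\end{proof}

\section{Calculating the limiting measures}\label{sec:calc}

Write $\Theta_r^\lambda=\exp(\lambda\int_{-r}^rY)\one\{Y\leq1\text{ on }[-r,r]\}$ and $Z_\lambda=\int_0^1\phi_\lambda w_\lambda$.

\begin{definition}\label{def:Q}
For $\lambda\leq\lc$, $x\in\RR$ and $A\in\FF_{\sigma_r}$ let
\begin{align}
\QQ^\lambda(A)&=Z_\lambda^{-1}\ee^{\rho(\lambda)r}\,\MM^r\big[\Theta_r^\lambda\,\phi_\lambda(Y_r)\,w_\lambda(Y_{-r});A\big],\label{eq:Q}\\
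\BB_x(A)&=\MM^x\big[\Theta_r^{\lc}\sin(\pi Y_r)\sin(\pi Y_{-r});A\big]\qquad(r>|x|).\label{eq:B}
\end{align}
For $v>0$ put $\QQ_v=\QQ^{\lambda_v}$, and let $\QQ_{-v}$ be its image under $W\mapsto-W$. Put $\BB=\int\ee^{-x^2/12}\,\BB_x\,\dd x$.
\end{definition}

We check that this makes sense. Both integrands vanish unless $\sigma_r<T$. By (M4) and the martingales \eqref{eq:mart0} and \eqref{eq:mart2}, the formulae are consistent in $r$. By (M3), $\QQ^\lambda$ has mass 1 and $\BB_x$ has mass $\langle\sin\pi\cdot,P^{\lc}_{|x|}\sin\pi\cdot\rangle$. The latter is positive, continuous in $x$, and at most $\ee^{\lc|x|}$, so $\BB$ is finite. By (M2), each $\QQ\in\{\QQ^\lambda,\BB_x\}$ satisfies
\begin{equation}\label{eq:crude}
\QQ\leq\ee^{Cr}\,\WW(\,\cdot\,;\sigma_r\leq\zeta)\quad\text{on }\FF_{\sigma_r},\text{ for large }r.
\end{equation}
Hence $\QQ(\sigma_r\leq t)\leq4\ee^{Cr-r^2/2t}\to0$, and $\QQ$ extends uniquely to $\Omega$ \cite[Theorem 1.3.5]{SV}. It is clear from \eqref{eq:Q} that $\lambda\mapsto\QQ^\lambda$ is continuous on $(-\infty,\lc]$ in total variation on each $\FF_{\sigma_r}$.

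The rest of this section proves three lemmas.

\begin{lemma}\label{lem:llt}
For $\BQ^2$ started at $b\in[0,1)$ and $\ell\geq6$, the law of $(Y_\ell,\int_0^\ell Y)$ on $\{Y\leq1\text{ on }[0,\ell]\}$ has a density $n_\ell(b,c,m)$. Uniformly in $b,c,m$, and in $\lambda$ in compact sets,
\begin{align}
n_\ell(b,c,m)&\leq C(1-b)(1-c)\,\ee^{-\lambda m-\rho(\lambda)\ell},\label{eq:lltup}\\
n_\ell(b,c,\alpha(\lambda)\ell)&=(1+o(1))\,\frac{\phi_\lambda(b)\phi_\lambda(c)}{\sqrt{2\pi\alpha'(\lambda)\ell}}\,\ee^{-(\lambda\alpha(\lambda)+\rho(\lambda))\ell}\qquad(\ell\to\infty).\label{eq:llt}
\end{align}
\end{lemma}

For the next lemma let $y\geq r+6$ and $b,b'\in[0,1)$. Stop $W$ at $T^y_b$, and let $S$ be the time spent below $y$. Let $S'$ be the integral of an independent $\BQ^0$ process started at $b'$. For $A\in\FF_{\sigma_r}$, let $N(A)=N(A;y,b,b',s)$ be the density of $S+S'$ at $s$, on the event that $A$ occurs and that both this process and the local times below $y$ are at most 1. Reading the local times downwards from $y$, and writing $\ell=y-r$ and $a=\int_{-r}^rY$, we see from (M4) that we may take
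\begin{equation}\label{eq:N}
N(A)=\MM^r\Big[\Theta_r^0\iint n_\ell(b,Y_r,s-a-u-u')\,f_{Y_{-r}}(\dd u)\,f_{b'}(\dd u');A\Big].
\end{equation}

\begin{lemma}\label{lem:ratio}
Fix $r\geq1$ and $v\in[0,\infty)$. As $y\to\infty$ and $y/s\to v$ we have, uniformly in $b,b'\in[0,1)$,
\begin{gather*}
\sup_{A\in\FF_{\sigma_r}}\Big|\frac{N(A)}{N(\Omega)}-\QQ^{\lambda_v}(A)\Big|\longrightarrow0,\\
N(\Omega)\geq(1-b)(1-b')\exp\big(-\lambda_vs-\rho(\lambda_v)y-o(y)\big).
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:bridge}
For each $M$ there are $c_M>0$ and $t_M$ such that $p(x,t)\geq c_Mt\,\ee^{-\lc t}$ for $|x|\leq M$ and $t\geq t_M$. For each $r\geq1$ there is $C_r$ such that, for $A\in\FF_{\sigma_r}$ and almost every $t\geq2r+2$,
\[
\WW\big[\ee^{-W_t^2/12};A,\ \zeta\geq t\big]\leq\ee^{-\lc t}\big(16\pi^2t\,\BB(A)+C_r\big).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:llt}}

Let $z=\lambda+i\xi$. We first claim that
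\begin{equation}\label{eq:vdc}
\|P_1^z\|\leq C|\xi|^{-1/2},\qquad\text{and}\qquad\|P_1^z\|<\ee^{-\rho(\lambda)}\ \text{ for }\xi\neq0.
\end{equation}
Write a planar Brownian bridge of duration 1 as $X^0_t+\mathcal N\sqrt2\,\pi^{-1}\sin(\pi t)\,e_1$, where $\mathcal N$ is a standard Gaussian variable independent of $X^0$. Given $X^0$, the values of $\mathcal N$ for which the bridge stays in the unit disc form an interval, because the disc is convex. The integral $q(\mathcal N)$ of the squared modulus of the bridge is a quadratic polynomial with leading coefficient $\pi^{-2}$, and $0\leq q\leq1$ on that interval. Thus $\ee^{\lambda q(u)-u^2/2}$ is bounded and of bounded variation there, uniformly in $X^0$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} now gives $|P_1^z(b,c)|\leq C|\xi|^{-1/2}$. As $q$ is not constant, we also have $|P_1^z(b,c)|<P_1^\lambda(b,c)$ for $b,c<1$ and $\xi\ne0$. The operator is compact, so its norm is attained, and \eqref{eq:vdc} follows.

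Splitting off one unit of length at each end, \eqref{eq:iu} gives
\[
|P^z_\ell(b,c)|\leq C(1-b)(1-c)\|P_1^z\|^{\lfloor\ell\rfloor-2}.
\]
This is integrable in $\xi$, so the density exists and
\[
\ee^{\lambda m}n_\ell(b,c,m)=\frac1{2\pi}\int\ee^{-i\xi m}P_\ell^{\lambda+i\xi}(b,c)\,\dd\xi .
\]
This proves \eqref{eq:lltup}. Fix a small $\xi_0>0$. By \eqref{eq:vdc} and continuity, the range $|\xi|>\xi_0$ contributes at most $C(1-b)(1-c)\ee^{-(\rho(\lambda)+\eta)\ell}$ for some $\eta>0$. For $|\xi|\leq\xi_0$ the spectral gap shows that, up to an error of the same form, $P_\ell^z(b,c)$ equals $\ee^{-\rho(z)\ell}\phi_z(b)\phi_z(c)$. Finally $\rho(z)=\rho(\lambda)-i\xi\alpha(\lambda)+\frac12\alpha'(\lambda)\xi^2+O(|\xi|^3)$. The substitution $\xi=\xi'/\sqrt\ell$, dominated convergence and \eqref{eq:iu} give \eqref{eq:llt}.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:ratio}}

Write $\lambda=\lambda_v$ and $\alpha=\alpha(\lambda)$. Put $\tilde n(c,m)=(1-b)^{-1}\ee^{\lambda m+\rho(\lambda)\ell}n_\ell(b,c,m)$. Then $N(A)=(1-b)\ee^{-\lambda s-\rho(\lambda)\ell}\tilde N(A)$, where
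\[
\tilde N(A)=\MM^r\Big[\Theta_r^\lambda\iint\tilde n(Y_r,s-a-u-u')\,\ee^{\lambda(u+u')}f_{Y_{-r}}(\dd u)\,f_{b'}(\dd u');A\Big].
\]
For $q$ near $\alpha$ define $\mu$ by $\alpha(\mu)=q$, and let $\Psi(q)=(\mu-\lambda)q+\rho(\mu)-\rho(\lambda)$. Then $\Psi'(q)=\mu-\lambda$, so $\Psi$ is strictly convex with minimum $\Psi(\alpha)=0$. Fix a small $\eps>0$, and set
\[
g(m)=\ee^{-\ell\Psi(m/\ell)}\,\one\{|m/\ell-\alpha|\leq2\eps\}.
\]
Below, implied constants do not depend on $\eps$, whereas $\eta>0$ may, and $\ell$ is large depending on $\eps$. On the support of $g$ we have $|(\log g)'|\leq C\eps$. Moreover $g(m)=\ee^{-o(\ell)}$ if $m/\ell\to\alpha$. Apply \eqref{eq:llt} with parameter $\mu$ on the support of $g$. Off the support apply \eqref{eq:lltup}, with the parameters corresponding to $q=\alpha\pm2\eps$. This gives
\begin{equation}\label{eq:ntilde}
\tilde n(c,m)=\chi\,\phi_\lambda(c)\,g(m)\,(1+O(\eps))+O(\ee^{-\eta\ell})\one_{[0,\ell]}(m),
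\end{equation}
where $\chi\asymp\ell^{-1/2}$ does not depend on $c$ or $m$. We shall show that, uniformly in $A$,
\begin{equation}\label{eq:goal}
\tilde N(A)=\Xi\,\big(\QQ^\lambda(A)+O(\eps)\big),\qquad\text{where $\Xi\geq(1-b')\ee^{-o(\ell)}$ does not depend on $A$.}
\end{equation}
Since $\eps$ is arbitrary, this proves the lemma.

\emph{The case $v>\gc$.} Here $\lambda<\lc$ and $s/\ell\to\alpha$. In the integral defining $\tilde N$, the variable $E=a+u+u'$ has an exponential moment which is $O(1-b')$. So the range $E>\eps\ell$ contributes $O((1-b')\ee^{-\eta\ell})$. For $E\leq\eps\ell$ we have $g(s-E)=g(s)\ee^{O(\eps E)}$. Integrating out $u$ and $u'$, we find
\[
\tilde N(A)=\chi g(s)\Big(\frac{w_\lambda(b')Z_\lambda\ee^{-\rho(\lambda)r}}{w_\lambda(0)^2}\,\QQ^\lambda(A)+O(\eps)(1-b')\Big)+O\big((1-b')\ee^{-\eta\ell}\big).
\]
As $w_\lambda(b')\asymp1-b'$ and $\chi g(s)=\ee^{-o(\ell)}$, this is \eqref{eq:goal}.

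\emph{The case $v\leq\gc$.} Here $\lambda=\lc$ and $\liminf s/\ell\geq\alpha$. Let $\bar g(z)=\int_{-\infty}^zg$. If $|m/\ell-\alpha|\leq\eps$, then $\bar g(m)\geq g(m)\int_0^{\eps\ell}\ee^{-C\eps w}\dd w\geq g(m)/(2C\eps)$. For all other $m$ we have $g(m)\leq\ee^{-\eta\ell}$. Therefore
\[
\sup_{m\leq z}g(m)\leq2C\eps\,\bar g(z)+\ee^{-\eta\ell}.
\]
By \eqref{eq:f}, for $0\leq a\leq2r$ the translate of $\tilde f_c$ by $a$ differs from $4\pi\sin(\pi c)\one_{\{u\geq0\}}\dd u$ by a signed measure on $[0,\infty)$ of bounded total variation. Hence, uniformly in $c$, $a$ and $z$,
\[
\int g(z-a-u)\,\tilde f_c(\dd u)=\big(4\pi\sin\pi c+O(\eps)\big)\bar g(z)+O(\ee^{-\eta\ell}).
\]
Take $z=s-u'$ and integrate over $u'\in[0,s]$. Write $\Phi(z)=\tilde f_{b'}([0,z])$ and $\Sigma=\int\bar g(s-u')\tilde f_{b'}(\dd u')$. Since $\tilde f_c$ gives mass $O(\ell)$ to an interval of length $\ell$, \eqref{eq:ntilde} yields
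\[
\tilde N(A)=\chi\Sigma\,\big(4\pi^2Z_\lambda\ee^{-\rho(\lambda)r}\QQ^\lambda(A)+O(\eps)\big)+O\big(\ell\,\ee^{-\eta\ell}\Phi(s)\big).
\]
To bound $\Sigma$ from below, put $z_0=\max(1,s-\alpha\ell)$. Then $(s-z_0)/\ell\to\alpha$, so $\Sigma\geq\Phi(z_0)\bar g(s-z_0)\geq\Phi(z_0)\ee^{-o(\ell)}$. By \eqref{eq:f}, $\Phi(z)\asymp(1-b')(1+b'z)$ for $z\geq1$. In particular $\Phi(s)\leq C\ell\,\Phi(z_0)$. The last error term is therefore negligible compared with $\chi\Sigma$, and \eqref{eq:goal} follows.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:bridge}}

By \eqref{eq:f}, the density of $\tilde f_c*\tilde f_{c'}$ at $u\geq2$ is $16\pi^2u\sin(\pi c)\sin(\pi c')+O(1)$. Let $r\geq1$ and $A\in\FF_{\sigma_r}$. By (M1) and (M4), on $\{|x|<r,\ t\geq2r+2\}$ the measure $\WW(A,\ \zeta\geq t,\ W_t\in\dd x)\,\dd t$ has density
\begin{equation}\label{eq:bridge}
\ee^{-\lc t}\,\MM^x\Big[\Theta_r^{\lc}\,\big(\tilde f_{Y_r}*\tilde f_{Y_{-r}}\big)\Big(t-\int_{-r}^rY\Big);A\Big]=\ee^{-\lc t}\big(16\pi^2t\,\BB_x(A)+O(r\ee^{2\lc r})\big).
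\end{equation}
The implied constant is absolute, because $\MM^x[\Theta_r^{\lc}]\leq\ee^{2\lc r}$. Taking $A=\Omega$ and $r=M+1$, and using upper semicontinuity, gives the first assertion.

For the second, apply \eqref{eq:bridge} with $r$ replaced by $r+\lfloor|x|\rfloor+1$ when $|x|\leq t/2-r-2$. The error is integrable against $\ee^{-x^2/12}$. For the remaining $x$, the weight $\ee^{-x^2/12}$ is itself at most $C_r\ee^{-\lc t}$.\hfill$\square$

\section{Proof of Theorem \ref{thm:laws}}\label{sec:laws}

We treat three measures $\QQ$ together:
\[
\text{(I)}\ \ \QQ^\lambda\text{ with }\lambda<\lc,\qquad\text{(II)}\ \ \QQ^{\lc},\qquad\text{(III)}\ \ \BB_x .
\]
The table below defines a level $m$, a sign $\sg$ and a speed $\gamma$ in each case. Let $\hat\QQ_r$ be the weighted version of $\MM^r$ or $\MM^x$ which appears in Definition \ref{def:Q}. It agrees with $\QQ$ on $\FF_{\sigma_r}$, and its weight is a function of $Y$ alone. Under $\hat\QQ_r$, the process $\xi_y=Y_{\sg y}$, $m\leq y\leq r$, is one of the diffusions of Section \ref{sec:ground}, with an initial measure independent of $r$. It is the first diffusion in case (I), and the second in cases (II) and (III).

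Under $\hat\QQ_r$ the path reaches $\sg r$. Split it at $H_{\sg r}$, and put
\[
R_y=L_{\sg y}(H_{\sg r})/Y_{\sg y}.
\]
Thus $R_r=0$, and on $\{W_{\sigma_r}=\sg r\}$ we have $L_{\sg y}(\sigma_r)=R_yY_{\sg y}$. By (M2) and (M3), before weighting, the profiles of the two parts of the path are independent square Bessel processes when read in the direction of decreasing $y$. Their dimensions are given in the last two columns.
\[
\begin{array}{c|ccc|cc}
 & m&\sg&\gamma&y\in[m,r]&y\in[-r,-m]\\\hline
\text{(I)}&0&+1&1/\alpha(\lambda)&(2,0)&\text{not needed}\\
\text{(II)}&0&-1&\gd&(2,2)&(0,2)\\
\text{(III)}&|x|&\text{either sign}&\gd&(2,2)&(0,0)
\end{array}
\]
Weighting by a function of $Y$ does not change the conditional law of $R$ given $Y$. On the ranges listed we have $0<Y\leq1$. So Lemma \ref{lem:jacobi} and \eqref{eq:eigen} apply under $\hat\QQ_r$.

\subsection{Ballistic behaviour}

Let $O^+$ and $O^-$ be the total times which $W$ spends above $m$ and below $-m$.

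\begin{claim}\label{cl:back}
$\QQ$-almost everywhere, $O^-<\infty$ in case (I), $O^+<\infty$ in case (II), and $\min(O^+,O^-)<\infty$ in case (III).
\end{claim}

\begin{proof}
By monotone convergence it is enough to bound the expectations of the corresponding quantities up to $\sigma_r$, uniformly in $r$. In case (I) the time is at most $\int_{-r}^0Y$. This has bounded expectation, because $f_b$ has exponential moments beyond $\lambda$. In case (II) it is at most $\int_0^rR_{-y}\,\dd y$, since $\sigma_r\leq H_{-r}$, and the conditional expectation of $R_{-y}$ given $Y$ is at most $\ee^{-2y}$.

In case (III), $R_{-r}=0$ on $\{W_{\sigma_r}=\sg r\}$. For $m\leq y\leq r$, the martingale property of $R$ in dimensions $(0,0)$ gives
\[
\QQ\big[L_{-\sg y}(\sigma_r);W_{\sigma_r}=\sg r\big]\leq\hat\QQ_r\big[R_{-y}(1-R_{-r})\big]=\hat\QQ_r\big[R_{-y}(1-R_{-y})\big]\leq C\ee^{-2(y-m)} .
\]
Integrate over $y$, and sum over the two signs.
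\end{proof}

\begin{claim}\label{cl:forward}
For each $\eps>0$,
\[
\QQ\Big(W_{\sigma_r}=\sg r,\ \Big|\int_m^rL_{\sg y}(\sigma_r)\,\dd y-\frac r\gamma\Big|>\eps r\Big)\leq\frac{C_\eps}r .
\]
\end{claim}

\begin{proof}
On the first event the integral is $\int_m^rR_y\xi_y\,\dd y$. By exponential mixing, $\int_m^r\xi$ differs from $r$ times the stationary mean by a variable with second moment $O(r)$. In case (I) that mean is $1/\gamma$, and $\int_m^r(1-R_y)\,\dd y$ has bounded expectation by \eqref{eq:eigen}. In cases (II) and (III) the mean is $2/\gamma$. Given $Y$, the expectation of $(R_y-\frac12)(R_{y'}-\frac12)$ is at most $\ee^{-2|y-y'|}$ in absolute value. So $\int_m^r(R_y-\frac12)\xi_y\,\dd y$ has second moment $O(r)$. Apply the Markov and Chebyshev inequalities.
\end{proof}

Next we rule out fast movements. The $\WW$-probability that $W$ moves by more than $\eps r$, within some subinterval of $[0,2r]$ of length at most $\delta r$, is at most $C\delta^{-1}\ee^{-\eps^2r/16\delta}$. By \eqref{eq:crude} and the Borel--Cantelli lemma, for each $\eps>0$ there is a $\delta>0$ with the following property: $\QQ$-almost everywhere, for all large integers $r$, there is no such movement before $\sigma_r$.

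It follows that a side on which $W$ spends finite total time is not the exit side from $[-r,r]$ for any large integer $r$. By Claim \ref{cl:back}, the exit side is therefore eventually constant. It is $+$ in case (I) and $-$ in case (II). Calling it $\sg$, we have $\sigma_r=\int_m^rL_{\sg y}(\sigma_r)\,\dd y+O(1)$. Claim \ref{cl:forward} and the Borel--Cantelli lemma give $\sigma_r/r\to1/\gamma$ along the squares, and hence along all $r$ by monotonicity. In particular $\sigma_{r+1}-\sigma_r=o(r)$. Since there are no fast movements, $W_t-W_{\sigma_r}=o(r)$ uniformly for $t\in[\sigma_r,\sigma_{r+1}]$. We conclude that
\[
W_t/t\longrightarrow\sg\gamma\qquad\QQ\text{-almost everywhere,}
\]
where in case (III) the sign depends on the path.

\subsection{The law of $L_x(\infty)$}

Define $\mathcal R\equiv1$ in case (I). In the other cases let $\mathcal R_y=\mathcal X(\int_m^y\xi_u^{-1}\dd u)$, where $\mathcal X$ is a stationary Legendre diffusion independent of $\xi$. By Lemma \ref{lem:jacobi} and reversibility, the finite-dimensional distributions of $(R_y,\xi_y)_{y\geq m}$ under $\hat\QQ_r$ converge to those of $(\mathcal R_y,\xi_y)_{y\geq m}$ as $r\to\infty$.

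On $\{\sg W_t\to\infty\}$ we have $W_{\sigma_r}=\sg r$ for all large $r$, and $L_{\sg y}(\sigma_r)\uparrow L_{\sg y}(\infty)$. Testing against non-negative bounded continuous functions, we deduce that
\begin{equation}\label{eq:dom}
\QQ\big((L_{\sg y}(\infty))_{y\geq m}\in\cdot\,,\ \sg W_t\to\infty\big)\leq\text{law of }(\mathcal R_y\xi_y)_{y\geq m}.
\end{equation}
Given the pair $(\mathcal R,\xi)$ up to any fixed level, the law of $\mathcal R_y\xi_y$ converges in total variation as $y\to\infty$. This is because $\xi$ mixes, and the clock of $\mathcal X$ runs at rate at least 1. In case (I) the limit is $\phi_\lambda^2\,\dd b$. In cases (II) and (III) it is the law of the product of a uniform variable on $[0,1]$ and an independent variable with law $\mu^\circ$. That law is $\nu^\dagger$.

The same limit holds if the right-hand side of \eqref{eq:dom} is multiplied by an integrable density, since the density can be approximated in $L^1$ by bounded functions of finitely many levels. This proves the convergence in Theorem \ref{thm:laws}. Integrating over $x$ in case (III), it also proves the following.

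\begin{lemma}\label{lem:returning}
Every finite measure which is absolutely continuous with respect to $\QQ^{\lc}$ or $\BB$ is returning.
\end{lemma}

It remains to compute the tails. Taylor expansion at 1 gives $\int_{1-\eps}^1\phi_\lambda^2\sim\frac13\phi_\lambda'(1)^2\eps^3$, locally uniformly in $\lambda$. The density of $\nu^\dagger$ at $1-u$ is asymptotic to $4\pi^2u^3/(3\gd)$ as $u\to0$. Hence $\nu^\dagger((1-\eps,1])\sim\pi^2\eps^4/(3\gd)$.\hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The event $\EE(F_n)$ belongs to $\FF_{\tau_n}$. So under $\PP_n$ the process $W'=W_{\tau_n+\cdot}-W_{\tau_n}$ is a Brownian motion, and clearly $0\leq\zeta-\tau_n\leq\zeta(W')$. Since $\WW(\zeta>j)\leq\WW(\zeta>1)^j$ and $\WW(\zeta>1)<1$, it follows that, uniformly in $n$,
\begin{equation}\label{eq:after}
\PP_n[\zeta-\tau_n]\leq C,\qquad\text{and the diameter of $W([\tau_n,\zeta])$ is tight.}
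\end{equation}
It suffices to argue along subsequences, so we may assume that $|W_\zeta|$ converges in law on $[0,\infty]$. Choose integers $k_n\to\infty$ so slowly that $\lim_{M\to\infty}\limsup_n\PP_n(M<|W_\zeta|<k_n)=0$. Let $\PP_n'$ and $\PP_n''$ be the restrictions of $\PP_n$ to $\{|W_\zeta|<k_n\}$ and to its complement. By \eqref{eq:after}, $W_{\tau_n}$ is tight under $\PP_n'$. We study the two parts separately.

\subsection{Exits far from the origin}

\begin{claim}\label{cl:far}
For each $r\geq1$, $\ \sup_{A\in\FF_{\sigma_r}}\big|\PP_n''(A)-\PP_n''[\QQ_{V_n}(A);V_n\neq0]\big|\to0$.
\end{claim}

\begin{proof}
By symmetry we need only consider $\{W_\zeta\geq k_n\}$. Fix an integer $M\geq2$. For each integer $k\geq k_n$ put $y=k-M$ and $y'=k+M$, and let
\[
D_k=\{W_\zeta\in[k,k+1)\}\cap\big\{\exists\,t\leq\zeta:\ (W_t,t)\in F_n\text{ and }W([t,\zeta])\subseteq(y,y')\big\}.
\]
These are disjoint subsets of $\EE(F_n)$. By \eqref{eq:after} they cover $\{W_\zeta\geq k_n\}$, up to an event whose $\PP_n$-probability tends to 0 as $M\to\infty$, uniformly in $n$.

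Form three processes from $W$ by keeping only the time spent below $y$, in $[y,y']$, and above $y'$. By Tanaka's formula each solves a Skorokhod reflection problem, driven by a time change of the corresponding martingale $\int\one_{\{W\in\cdot\}}\dd W$. These martingales are orthogonal. By Knight's theorem \cite[Theorem V.1.9]{RY}, the three processes are therefore independent reflecting Brownian motions.

Call the middle one $X$. Let $\zeta_X\leq2M$ be the first time that its local time exceeds 1 somewhere, and let $b,b'$ be its local times at $y,y'$ at that moment. Run the lower process until its local time at $y$ is $b$, and the upper process until its local time at $y'$ is $b'$. Let $s$ be the sum of their durations. Then, up to a null set, $D_k$ is the intersection of three events:
\begin{itemize}
\item $X_{\zeta_X}\in[k,k+1)$;
\item the local times of the two stopped outer processes are at most 1;
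\item $(X_t,t+s)\in F_n$ for some $t\leq\zeta_X$ with $X([t,\zeta_X])\subseteq(y,y')$.
\end{itemize}
Indeed, the first two say that $\zeta=\zeta_X+s$ and $W_\zeta\in[k,k+1)$. During the final stretch inside $(y,y')$, the clock of $W$ is that of $X$ shifted by $s$.

The first and third events depend only on $X$ and $s$. The second has probability zero unless $b,b'<1$. An event $A\in\FF_{\sigma_r}$ depends only on the lower process, once $y>r$. By independence and the definition of $N$, on $D_k$ we therefore have
\[
\WW(A\,|\,D_k,X,s)=\frac{N(A;y,b,b',s)}{N(\Omega;y,b,b',s)}.
\]
By Lemma \ref{lem:ratio} and compactness, for each $K$ this is $\QQ^{\lambda_{y/s}}(A)+o(1)$ as $n\to\infty$, uniformly in $A$, $k$, $b$, $b'$, and in $s$ with $y/s\leq K$.

On $\bigcup_kD_k$ the differences $y-W_{\tau_n}$ and $s-\tau_n$ are tight, by \eqref{eq:after}. Since $\tau_n\to\infty$ and $V_n$ is tight, it follows that $y/s-V_n\to0$ in probability. Also $V_n>0$ there with high probability. As $v\mapsto\QQ^{\lambda_v}$ is uniformly continuous on $[0,K]$, we may replace $y/s$ by $V_n$. Finally let $K\to\infty$ and $M\to\infty$.
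\end{proof}

\subsection{Exits near the origin}

\begin{claim}\label{cl:near}
For each $M$ there is a $C_M$ such that, for every $r\geq1$, uniformly in $A\in\FF_{\sigma_r}$,
\[
\PP_n(A,\ |W_{\tau_n}|\leq M)\leq C_M\BB(A)+o(1).
\]
\end{claim}

\begin{proof}
Let $K_j=F_n\cap([-M,M]\times[j,j+1])$, and let $c_j$ be the mass of $e_{K_j}$. On $\EE(F_n)$, at most $\zeta-\tau_n+2$ of the events $\EE(K_j)$ occur, and off it none does. So \eqref{eq:after} and Lemmas \ref{lem:hit} and \ref{lem:bridge} give
\begin{equation}\label{eq:caplow}
c_M\sum_{j\geq t_M}c_j\,j\,\ee^{-\lc(j+1)}\leq\sum_j\WW(\EE(K_j))\leq C\,\WW(\EE(F_n)).
\end{equation}
In the other direction, let $j\geq2r+4$ and $t\in[j-2,j-1]$. Then $A\cap\{\zeta\geq t\}\in\FF_t$, and $\GG e_{K_j}(x,t)\leq C_Mc_j\ee^{-x^2/12}$. Apply the Markov property at time $t$, average over $t$, and use Lemma \ref{lem:bridge}. This gives
\[
\WW(A\cap\EE(K_j))\leq C_Mc_j\,\ee^{-\lc j}\big(j\,\BB(A)+C_r\big).
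\]
Sum over $j\geq j_0$ and compare with \eqref{eq:caplow}. For large $j_0$ we obtain
\[
\PP_n(A,\ |W_{\tau_n}|\leq M,\ \tau_n\geq j_0)\leq C_M\big(\BB(A)+C_r/j_0\big).
\]
Since $\PP_n(\tau_n<j_0)\to0$, the claim follows.
\end{proof}

\subsection{Weak convergence}

Every measure on $\Omega$ has $\sigma_r\to\infty$ almost everywhere. So estimates which compare a sequence with a fixed finite measure, uniformly on each $\FF_{\sigma_r}$, carry over to each $\FF_t$.

Let $\eps_M=\limsup_n\PP_n'(|W_{\tau_n}|>M)$, which tends to 0 as $M\to\infty$. By Claim \ref{cl:near}, $\PP_n'\leq C_M\BB+\eps_M+o(1)$ uniformly on each $\FF_t$. Applied to the modulus of continuity, this shows that $(\PP_n')$ is tight. Any weak limit $\Sm'$ satisfies $\Sm'[h]\leq C_M\BB[h]+\eps_M$ for continuous $h:\Omega\to[0,1]$ depending on a bounded time interval. By approximation in $L^1(\Sm'+\BB)$, the same holds for indicators of Borel sets. Hence $\Sm'\ll\BB$, and $\Sm'$ is returning by Lemma \ref{lem:returning}.

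Under $\PP_n'$ we have $V_n\to0$. So the law of $V_n$ under $\PP_n''$ converges to $\vartheta$ minus a multiple of $\delta_0$. The map $v\mapsto\QQ_v$ is continuous off 0, and constant on $(0,\gc]$ and on $[-\gc,0)$. By Claim \ref{cl:far}, along a further subsequence
\[
\PP_n''\longrightarrow\int_{v\neq0}\QQ_v\,\vartheta(\dd v)+c_+\QQ_1+c_-\QQ_{-1},\qquad c_\pm\geq0,\quad c_++c_-\leq\vartheta(\{0\}),
\]
in total variation on each $\FF_t$. The measures $\QQ_v$ with $0<|v|\leq\gc$ are returning, so this proves \eqref{eq:mixture}. If $\vartheta(\{0\})=0$ then $c_\pm=0$ and $\PP_n'(\Omega)\to0$, which gives the last assertion.\hfill$\square$

\section{Proof of Theorem \ref{thm:dilates}}\label{sec:dilates}

The function $\Lambda$ is homogeneous of degree one and lower semicontinuous. For $t>0$ the supremum is attained at $\lambda_{|x|/t}$, so $\Lambda$ is locally Lipschitz there. We have $\Lambda(x,0)=\infty$ for $x\neq0$, and $\Lambda(x,t)\geq\max(2j_0^2t,\frac12j_0^2|x|)$.

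The set $F\setminus F^{\mathrm e}$ is covered by countably many of the neighbourhoods in the definition of $F^{\mathrm e}$. So for each $a$, $\tau_{aF}=\tau_{aF^{\mathrm e}}$ almost surely. In particular $F^{\mathrm e}$ contains a point with $t>0$. The minimisers of $\Lambda$ on $F^{\mathrm e}$ therefore form a non-empty compact subset of $\{t>0\}$.

\subsection{The cost of reaching a set}

\begin{claim}\label{cl:upper}
For each closed $\Gamma\subseteq\HH$, $\ \limsup_aa^{-1}\log\WW(\EE(a\Gamma))\leq-\inf_\Gamma\Lambda$.
\end{claim}

\begin{proof}
Let $\lambda<\lc$. By (M1) and (M3), for almost every $x$,
\[
\int_0^\infty\ee^{\lambda t}p(x,t)\,\dd t=w_\lambda(0)^{-2}\langle w_\lambda,P^\lambda_{|x|}w_\lambda\rangle\leq C_\lambda\ee^{-\rho(\lambda)|x|}.
\]
Let $Q=[x,x+1]\times[t,t+1]$ with $t\geq2$. From $(x',t')$ with $t'\in[t-2,t-1]$, the probability of hitting $Q$ is at most $C\ee^{-(x-x')^2/12}$. Apply the Markov property at $t'$ and average over $t'$, to get
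\begin{equation}\label{eq:box}
\WW(\EE(Q))\leq C_\lambda\,\ee^{-\lambda t-\rho(\lambda)|x|}.
\end{equation}
For $t<2$ this follows from the Gaussian tail bound.

Fix $\ell<\inf_\Gamma\Lambda$. Using \eqref{eq:box} with $\lambda=0$ and $\lambda=2j_0^2$ gives $\WW(\EE(Q))\leq C\ee^{-c(|x|+t)}$. So, for a sufficiently large compact set $K$, the unit boxes not contained in $aK$ contribute $O(\ee^{-a\ell})$. The set $\Gamma\cap K$ is covered by finitely many open sets $\{\lambda t+\rho(\lambda)|x|>\ell\}$ with $\lambda<\lc$. By \eqref{eq:box}, the $O(a^2)$ unit boxes which meet $a(\Gamma\cap K)$ contribute $O(a^2\ee^{-a\ell})$.
\end{proof}

\begin{claim}\label{cl:lower}
For each $z\in F^{\mathrm e}$ with positive time coordinate, $\liminf_aa^{-1}\log\WW(\EE(aF))\geq-\Lambda(z)$.
\end{claim}

\begin{proof}
We first show that, for each $V$ and $\delta>0$, there is a $t_0$ such that
\begin{equation}\label{eq:plow}
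p(x,t)\geq\ee^{-\Lambda(x,t)-\delta t}\qquad\text{for }t>t_0,\ |x|<Vt.
\end{equation}
By upper semicontinuity we may discard a null set. It is then enough to consider sequences with $t\to\infty$ and $|x|/t\to v$, along which $x$ is bounded or, by symmetry, $x\to\infty$. If $x$ is bounded, use Lemma \ref{lem:bridge}. Otherwise use Lemma \ref{lem:ratio}, together with the identity $p(x,t)=\int_0^1N(\Omega;x,b,b,t)\,\dd b$, which holds almost everywhere by (M1) and (M3).

Now let $K$ be the intersection of $F$ with a small closed ball about $z$. Since $z\in F^{\mathrm e}$, there is an $a_0$ such that $\mu=e_{a_0K}$ is not zero, and $\GG\mu\leq1$. The formula for the heat kernel shows that $\GG(\theta z',\theta z'')\leq\GG(z',z'')$ for $\theta\geq1$. So for $a\geq a_0$ the image of $\mu$ under dilation by $a/a_0$ is a measure on $aK$, of the same mass, whose potential is at most 1. Lemma \ref{lem:hit} gives
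\[
\WW(\EE(aF))\geq\mu(a_0K)\inf_{aK}p .
\]
Apply \eqref{eq:plow}, and then shrink the ball and $\delta$.
\end{proof}

Part 1 of the theorem follows from Claim \ref{cl:upper} with $\Gamma=F^{\mathrm e}$ and Claim \ref{cl:lower}. Next apply Claim \ref{cl:upper} to $F^{\mathrm e}$ with an open neighbourhood of the minimisers removed. This shows that, under $\WW(\cdot\,|\,\EE_a^U)$, the distance from $a^{-1}(W_{\tau_{aF}},\tau_{aF})$ to the set of minimisers tends to 0 in probability. So every sequence $a_n\to\infty$ has a subsequence to which Theorem \ref{thm:main} applies, with $\vartheta$ carried by the slopes of the minimisers. This proves parts 2 and 3.\hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

For $v\neq0$ and small $\delta>0$, let $U_v$ be the complement of the wedge $\{(x,t):|x-vt|\leq\delta(t-1)\}$. On the wedge,
\[
\Lambda(x,t)=t\Lambda(x/t,1)\geq t\Lambda(v,1)-C\delta(t-1).
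\]
So the tip $(v,1)$ is the only minimiser, and $\WW(\cdot\,|\,\EE_a^{U_v})\to\QQ_v$. Thus every $v$ with $|v|>\gc$ occurs as a speed. The sets $U_{\gd}$ and $U_{-1}$ both give speed $\gd$, with exponents 3 and 4 respectively.

Conversely, any limit point $\QQ$ has the form \eqref{eq:mixture}, with $\vartheta$ compactly supported. As $\gd>\gc$, the ratio $W_t/t$ converges $\QQ$-almost surely to a limit of modulus greater than $\gc$. If this limit is a constant $v\neq\pm\gd$, then $\Sm=0$ and $\vartheta=\delta_v$. Finally,
\[
\lim_{x\to\infty}\QQ(L_x(\infty)>1-\eps)=\int_{v>\gc}\nu_v((1-\eps,1])\,\vartheta(\dd v)+\Sm(W_t\to+\infty)\,\nu^\dagger((1-\eps,1]).
\]
If $\QQ(W_t\to+\infty)>0$, this gives $\kappa=3$ when $\vartheta((\gc,\infty))>0$, and $\kappa=4$ otherwise.\hfill$\square$

\section{Exits of slope zero}\label{sec:zero}

If the only minimiser lies on the axis $x=0$, then Theorem \ref{thm:dilates} says that every limit point is returning, but it does not single one out. We finish by showing that the measures really can fail to converge, so that the condition $x\neq0$ in part 2 cannot be removed.

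Near $(0,1)$ we have $\Lambda(x,t)=\lc t+\rho(\lc)|x|$. Choose points $z_j=(x_j,t_j)\to(0,1)$ such that the $x_j$ alternate in sign, $0<|x_j|/t_j<\gc$, and $\Lambda(z_j)$ decreases strictly to $\Lambda(0,1)$. We define segments $K_j=\{x_j\}\times[t_j,t_j+\ell_j]$ and scales $a_j$ in turn. A single point is almost surely not hit, so we can take $0<\ell_j\leq2^{-j}$ so small that
\[
\WW(\EE(a_iK_j))\leq2^{-j}\,\WW(\EE(a_iK_i))\qquad\text{for all }i<j.
\]
The set $K_1\cup\dots\cup K_j$ has the unique minimiser $z_j$. By Theorem \ref{thm:dilates} we can take $a_j\geq j$ so large that conditioning on $\EE(a_j(K_1\cup\dots\cup K_j))$ gives a measure within $2^{-j}$ of $\QQ_{x_j/t_j}$, in total variation on $\FF_j$.

Let $U$ be the complement of $F=\{(0,1)\}\cup\bigcup_jK_j$. Then $F^{\mathrm e}=F$, and $(0,1)$ is the only minimiser. At scale $a_j$ the later segments change the conditioned measure by $O(2^{-j})$. Hence $\WW(\cdot\,|\,\EE^U_{a_j})$ has both $\QQ_1$ and $\QQ_{-1}$ as limit points.

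\begin{thebibliography}{99}

\bibitem{BB} I.~Benjamini and N.~Berestycki. Random paths with bounded local time. \emph{J. Eur. Math. Soc.} 12 (2010), 819--854.

\bibitem{BY} P.~Biane and M.~Yor. Sur la loi des temps locaux browniens pris en un temps exponentiel. \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, Springer, 1988.

\bibitem{CF} E.~Cs\'aki and A.~F\"oldes. How small are the increments of the local time of a Wiener process? \emph{Ann. Probab.} 14 (1986), 533--546.

\bibitem{Da} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{Do} J.~L.~Doob. \emph{Classical Potential Theory and Its Probabilistic Counterpart}. Springer, 1984.

\bibitem{HHK} R.~van der Hofstad, F.~den Hollander and W.~K\"onig. Large deviations for the one-dimensional Edwards model. \emph{Ann. Probab.} 31 (2003), 2003--2039.

\bibitem{K} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

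\bibitem{M} E.~Mottram. A universal exponent for Brownian entropic repulsion. arXiv:1411.6943, 2014.

\bibitem{N} J.~Najnudel. Construction of an Edwards' probability measure on $\mathcal C(\RR_+,\RR)$. \emph{Ann. Probab.} 38 (2010); arXiv:0801.2751.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{S} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744, 2026.

\bibitem{St} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{WY} J.~Warren and M.~Yor. The Brownian burglar: conditioning Brownian motion by its local time process. \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, Springer, 1998.

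\bibitem{Wa} N.~A.~Watson. Thermal capacity. \emph{Proc. London Math. Soc.} (3) 37 (1978), 342--362.

\end{thebibliography}

\end{document}
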